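\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Shrink}{\texttt{Shrink}\xspace}
\newcommand{\Descend}{\texttt{Descend}\xspace}
\newcommand{\Round}{\texttt{BlockRound}\xspace}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1:}}

\title{Doubly Logarithmic Query Complexity for Fair Division of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to divide $m$ indivisible goods among $n$ agents with additive valuations so that the allocation is \emph{envy-free up to one good} (EF1).
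For a constant number of agents, $O(\log m)$ queries are known to suffice, and deterministic algorithms need that many whether they ask for comparisons or for values.
We show that randomization lowers this bound exponentially.
Our main result is an algorithm that, for every constant $n$ and all additive valuations, finds an EF1 allocation with probability at least $0.99$ using $O(\log\log m)$ value queries.
We prove a matching lower bound of $\Omega(\log\log m)$, which holds for identical valuations and for the weaker notion of \emph{proportionality up to one good} (PROP1).
The randomized value-based query complexity of both notions is therefore $\Theta(\log\log m)$, and comparison-based queries are exponentially weaker than value-based queries.
We also show that $\Omega(\log m)$ value queries are needed for EF1 if the algorithm may never err, or if the valuations are submodular.
\end{abstract}

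\section{Introduction}

In the \emph{fair division} of indivisible goods, $m$ goods must be shared among $n$ agents who value them differently.
When the goods are numerous, the agents cannot be expected to report a value for each one.
The question is then how little an algorithm has to ask.

\paragraph{Query-based fair allocation.}
Two query models have been studied.
A \emph{value-based query} asks an agent for her value for a bundle; Oh, Procaccia, and Suksompong~\cite{OPS21} showed that few such queries can suffice.
A \emph{comparison-based query}, proposed by Bu, Li, Liu, Song, and Tao~\cite{BLLST24}, only asks which of two bundles she prefers.
Two value queries simulate one comparison.

\paragraph{Fairness criteria.}
An allocation is EF1 if any envy disappears when a single good is removed from the envied bundle~\cite{LMMS04,Bud11}.
It is PROP1 if every agent reaches a $1/n$ share of her total value after adding a single good to her bundle~\cite{CFS17}.
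For additive valuations, EF1 allocations always exist, and they are PROP1.

\paragraph{The logarithmic barrier.}
For constant $n$, Bu et al.~\cite{BLLST24} found PROP1 allocations with $O(\log m)$ comparisons and asked about EF1.
Lin, Liu, Tao, and Zhou~\cite{L26} recently obtained the same bound for EF1.
Deterministic algorithms need $\Omega(\log m)$ queries even in the value model~\cite{OPS21,BLLST24}, and randomized protocols need $\Omega(\log m)$ bits of communication~\cite{Fei25}.
These results suggest that $\log m$ is the right answer in both models, and that for constant $n$ nothing is lost by asking only for comparisons.
Neither lower bound, however, covers randomized algorithms that ask for values.

\subsection{Our Results and Technical Overviews}

We determine the randomized value-based query complexity of EF1 and PROP1 for every constant number of agents.
Our main result (Theorem~\ref{thm:main}) finds a complete EF1 allocation with probability at least $1-\beta$ using
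\[
O(n^3\log\log m)+(n/\beta)^{O(n)}
\]
value queries.
The valuations are arbitrary nonnegative additive functions, and the only randomness is the algorithm's own.
To our knowledge, no $o(\log m)$ bound was known even for two agents.
Theorem~\ref{thm:loglog} shows that the dependence on $m$ is optimal.
Theorem~\ref{thm:barriers} shows that value queries, a positive error probability, and a restriction on the valuations are each necessary; see Table~\ref{tab:results}.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Queries & Error & Valuations & Complexity & Source\\
\midrule
value & bounded & additive & $\boldsymbol{\Theta(\log\log m)}$ & Theorems~\ref{thm:loglog} and~\ref{thm:main}\\
comparison & bounded & additive & $\Theta(\log m)$ & \cite{L26}, \cite{Fei25}\\
value & zero & additive & $\Theta(\log m)$ & \cite{L26}, Theorem~\ref{thm:barriers}\\
value & bounded & submodular & $\Omega(\log m)$ & Theorem~\ref{thm:barriers}\\
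\bottomrule
\end{tabular}
\caption{Randomized query complexity of EF1 for a constant number $n\ge2$ of agents.}
\label{tab:results}
\end{table}

The source of the speedup is visible with two identical agents and $k$ goods of similar value.
A random split is off by about $\sqrt k$ goods.
Moving a random set of the right density corrects this up to about $k^{1/4}$ goods, and so on, as in interpolation search~\cite{YY76}.
Turning this into an algorithm for all additive instances requires three techniques.

The subroutine \Shrink handles different valuations.
We keep a pool of unallocated goods and treat random parts of it as money.
After permuting the bundles, small subsidies remove the current envy, and we pay them by sampling from the pool.
The new envy is only the sampling noise, so a much smaller pool is enough for the next payment.

The subroutine \Descend decides how fast the pool may shrink.
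A single estimate of the second moment of each valuation fixes a schedule of $O(\log\log m)$ calls to \Shrink.
When the schedule ends, some agent values the pool at no more than a constant multiple of one good.

The subroutine \Round removes the last few goods' worth of envy.
Here we cannot work with individual goods, because locating even one valuable good takes $\Omega(\log m)$ queries.
We work with random blocks instead.
EF1 forgives one good of a block and not the whole block, so envious agents receive small bonuses that outweigh the rest of it.
The agents for whom the pool has become negligible then retire, and the others continue.
The goods whose removal eliminates envy need never be identified.

Section~\ref{sec:prop1} proves the $\Omega(\log\log m)$ lower bound.
Section~\ref{sec:sub} presents the subroutines, and Section~\ref{sec:ef1} combines them.

\subsection{Related Work}

\paragraph{Query complexity for indivisible goods.}
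Oh et al.~\cite{OPS21} gave $O(\log m)$ value queries for EF1 with at most three additive agents.
Bu et al.~\cite{BLLST24} matched this with comparisons, and obtained PROP1 together with half of the maximin share using $O(n^4\log m)$ comparisons.
Yamagata and Sumita~\cite{YS26} improved the latter bound to $O(n^3\log m)$.
For EF1 with any number of additive agents, the best bounds we know are $O(n^8\log m)$ comparisons~\cite{L26} and $O(n^5\log^2m)$ value queries, due to Dupr\'e la Tour and Igarashi~\cite{DI26}.
These two algorithms are deterministic and polynomial in $n$, whereas our bound has an additive term exponential in $n$.
Our settled bundles follow the last-insertion argument in~\cite{DI26}.
Our anchors play the role of the first picks in round-robin, an idea also used in~\cite{YS26}.
Removing envy by a permutation and subsidies is standard~\cite{HS19}.

\paragraph{Communication complexity.}
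Feige~\cite{Fei25} proved that PROP1 requires $\Omega(n\log(m/n))$ bits, even for randomized protocols.
This bounds the number of comparisons from below.
It does not conflict with our result, since one value can carry many bits.

\paragraph{Other query models.}
Doubly logarithmic bounds are known for searching a random table~\cite{YY76} and for adaptive sparse recovery~\cite{IPW11,PW13}.
The sparse recovery algorithms locate large coordinates through weighted measurements, which value queries do not provide.
Our second-moment estimate is that of Alon, Matias, and Szegedy~\cite{AMS99}.

\section{Preliminaries}

Let $M$ be a set of $m$ goods and $[n]$ a set of $n\ge2$ agents.
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ in which agent $i$ holds $A_i$.
Unless stated otherwise, each valuation $u_i$ is additive and nonnegative.
Logarithms are in base two.

\begin{definition}[Queries]
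A \emph{value query} to agent $i$ names a bundle $X$ and returns $u_i(X)$.
A \emph{comparison query} names two bundles and returns one of larger value under $u_i$, with ties broken arbitrarily.
A randomized algorithm has \emph{bounded error} if it succeeds with probability at least $2/3$ on every instance.
\end{definition}

\begin{definition}[EF1 and PROP1]
An allocation is EF1 if, for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
It is PROP1 if, for every $i$, adding at most one good to $A_i$ gives value at least $u_i(M)/n$.
\end{definition}

Write $\tp_i(X)=\max_{g\in X}u_i(g)$, with $\tp_i(\emptyset)=0$, and let $u_i^-(X)=u_i(X)-\tp_i(X)$.
Then EF1 means $u_i(A_i)\ge u_i^-(A_j)$ for all $i,j$.
The function $u_i^-$ is monotone, and $u_i^-(X\cup X')\le u_i^-(X)+u_i(X')$.
Let $\sigma_i(X)^2=\sum_{g\in X}u_i(g)^2$.
When $u_i(X)>0$, the \emph{spread} of $X$ is $s_i(X)=u_i(X)^2/\sigma_i(X)^2$.
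It lies between $1$ and $m$, and
\begin{equation}\label{eq:spread}
u_i(X)/s_i(X)\ \le\ \tp_i(X)\ \le\ u_i(X)/\sqrt{s_i(X)}.
\end{equation}

We use the \emph{envy-graph procedure}~\cite{LMMS04} to add \emph{objects}, such as whole blocks of goods, to the bundles of a set of agents.
The graph has an edge from one bundle to another if the holder of the first envies the second.
The procedure rotates bundles along cycles until the graph is acyclic, adds an object to an unenvied bundle, and repeats.
No agent's value ever decreases.

\begin{definition}[Settled bundle]
A bundle is \emph{settled} for a set of agents if none of them envies it once its most recently added object is removed.
If no object has been added, this means that none of them envies it.
\end{definition}

In the envy-graph procedure, a bundle that receives an object becomes settled, and a settled bundle stays settled.
We also need the Steinitz lemma in the following form.

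\begin{lemma}[Grinberg and Sevast'yanov~\cite{GS80}]\label{lem:steinitz}
Fix a norm on $\mathbb R^d$.
Finitely many vectors of norm at most $b$ that sum to zero can be ordered so that every partial sum has norm at most $db$.
\end{lemma}

We first record three settings in which the logarithmic barrier is real.
Part (a) follows from~\cite{Fei25}, and we include it because it shares a proof with part (b).
The submodular encoding in (b) is a standard device; see~\cite{CE09}.

\begin{theorem}\label{thm:barriers}
Fix $n\ge2$.
Even with identical valuations, finding an EF1 allocation takes $\Omega(\log m)$ queries for
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item bounded-error algorithms with comparison queries and additive valuations;
\item bounded-error algorithms with value queries and monotone submodular valuations;
\item zero-error algorithms with value queries and additive valuations, counting expected queries.
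\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), give each good an independent uniform weight in $\{0,1\}$, and let $w(S)$ be the weight of $S$.
In (a), let $u=w$ and fix a rule for ties.
In (b), let $u(S)=1-2^{-\rho(S)}$, where $\rho(S)=|S|+m\cdot\mathbf 1[w(S)>w(M)/n]$.
Adding a good raises $\rho$ by at least one.
So for $S\subsetneq S'$, every marginal value at $S$ is at least $2^{-\rho(S)-1}\ge2^{-\rho(S')}$, which exceeds every marginal value at $S'$.
Hence $u$ is monotone and submodular.

In both cases each query has at most two possible answers.
Some bundle has weight at most $w(M)/n$, so EF1 forces every bundle to have weight at most $w(M)/n+1$.
Any two weights then differ by at most $n$.
A fixed allocation has a bundle with at least $m/n$ goods, whose weight takes any given value with probability at most $\sqrt{n/m}$, independently of the other bundles.
A deterministic algorithm with $T$ queries has at most $2^T$ outputs, so it succeeds with probability at most $2^T(2n+1)\sqrt{n/m}$.
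Averaging over the random bits proves (a) and (b).

For (c), let $e_g$ be the valuation with value $1$ on good $g$ and $0$ elsewhere, and fix the random bits.
Suppose that $e_g$ and $e_h$ give the same answers and that $g\neq h$ end in the same bundle.
Then $(e_g+e_h)/2$ also gives these answers, and the output is not EF1 for it.
So at most $n$ goods share an answer sequence.
The answers are bits, and hence their expected number for a uniform $g$ is at least $\log(m/n)$.
\end{proof}

\section{Query Complexity of PROP1}\label{sec:prop1}

This section proves the lower bound for value queries.
We draw the values from a Gaussian distribution and show that one query can improve the best known imbalance only polynomially.
Since EF1 implies PROP1, the bound applies to both notions.

\begin{theorem}\label{thm:loglog}
Fix $n\ge2$.
For every randomized algorithm that makes at most $\frac14\log\log m$ value queries, there is an instance with identical additive valuations on which it outputs a PROP1 allocation with probability $o(1)$.
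\end{theorem}

\begin{proof}
Let $\mu=\log m$, and draw the values $u(g)$ independently from the normal distribution with mean $\mu$ and variance $1$.
With probability $1-o(1)$, all values lie in $[0,2\mu]$ and $u(M)\ge\sqrt m$.
Call this event $\mathcal E$.
It suffices to bound the success probability of a deterministic algorithm, extended arbitrarily to all real answers.
On $\mathcal E$, every bundle of a PROP1 allocation is worth at least $u(M)/n-2\mu$, so any two bundles differ in value by at most $2n\mu$.

Let $A$ be a largest output bundle and $B$ another one.
Regard them as two further queries, and pad the sequence to $T=\lfloor\frac14\log\log m\rfloor+2$ queries.
The first $t$ queries cut $M$ into at most $2^t$ \emph{cells}.
We reveal the value of every cell, which only helps the algorithm.
By induction on $t$, given all revealed values, the component of $u$ orthogonal to the vectors that are constant on cells is a standard Gaussian in that subspace.

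A \emph{$t$-pattern} is a vector $y\in\{-1,0,1\}^M$ that is constant on the cells at time $t$.
Write $u(y)=\sum_g y_gu(g)$ and $\Delta_t=m^{4^{-t}/2}$, and consider the statement
\[
H_t:\quad\text{every $t$-pattern with more than $t\sqrt m$ nonzero entries has }|u(y)|\ge\Delta_t .
\]
The event $\mathcal E$ implies $H_0$.

Condition on the information at time $t$, which determines the next query.
Let $y'$ be a $(t+1)$-pattern with more than $(t+1)\sqrt m$ nonzero entries.
Round the average of $y'$ on each old cell to a nearest element of $\{-1,0,1\}$.
This gives a $t$-pattern $y$; let $d$ be the number of entries in which it differs from $y'$.
\begin{itemize}
\item Suppose $d\le\Delta_t/(8\mu)$.
Then $y$ has more than $t\sqrt m$ nonzero entries.
If $\mathcal E$ and $H_t$ hold, then $|u(y')|\ge\Delta_t-4\mu d\ge\Delta_t/2\ge\Delta_{t+1}$ for large $m$.
\item Suppose $d>\Delta_t/(8\mu)$.
Each of the $d$ entries of $y'$ is at distance at least $1/2$ from its cell average.
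So $u(y')$ is conditionally Gaussian with variance at least $d/4\ge\Delta_t/(32\mu)$.
As $\Delta_t=\Delta_{t+1}^4$, the probability that $|u(y')|<\Delta_{t+1}$ is at most $\sqrt{32\mu}/\Delta_{t+1}$.
\end{itemize}
There are at most $3^{2^T}$ patterns at each time.
Hence $\mathcal E$ holds and $H_T$ fails with probability at most $T\,3^{2^T}\sqrt{32\mu}/\Delta_T$.
This is $o(1)$, because $2^T\le4(\log m)^{1/4}$ and $\log\Delta_T\ge(\log m)^{1/2}/32$.

Finally, $\mathbf 1_A-\mathbf 1_B$ is a $T$-pattern with at least $m/n>T\sqrt m$ nonzero entries.
So $H_T$ gives $|u(A)-u(B)|\ge\Delta_T>2n\mu$ for large $m$, and the output is not PROP1.
\end{proof}

\section{Subroutines for Reducing Envy}\label{sec:sub}

Fix an error probability $\beta\in(0,1)$, and set
\[
Q=\lceil1000n^4/\beta\rceil,\qquad \eta=1/(100n^2).
\]
A \emph{state} consists of a \emph{pool} $R$ and bundles $A_1,\dots,A_n$ that partition $M\setminus R$, with each agent either \emph{active} or \emph{retired}.
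A retired agent keeps her bundle forever.
Active bundles may be exchanged among active agents and may gain goods from the pool.
From one state to the next, no good leaves a bundle.

\begin{definition}
A state is
\begin{itemize}[itemsep=0pt]
\item \emph{safe} if every retired $i$ has $u_i(A_i)\ge u_i^-(A_j)$ for all retired $j$, and $u_i(A_i)\ge u_i^-(A_j\cup R)$ for all active $j$;
\item \emph{balanced} if every active $i$ has $u_i(R)>0$, and $u_i(A_i)+\eta\,u_i(R)$ is at least $u_i(A_j)$ for all active $j$ and at least $u_i^-(A_j)$ for all retired $j$;
\item \emph{clean} if $u_i(A_i)\ge u_i^-(A_j)$ for all active $i$ and retired $j$.
\end{itemize}
\end{definition}

Since $u_i^-$ is monotone, an agent's safety inequalities persist once they hold.
We therefore check them only when she retires.
Within each subroutine, probabilities are conditional on the state in which it starts.

\subsection{Subroutine for Shrinking the Pool}

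The first lemma shows that a little envy can be repaid with objects that behave roughly like money.
We use it with imaginary coins here, and with blocks of goods in Section~\ref{sec:round}.

\begin{lemma}\label{lem:repay}
Consider $r\le n$ agents, where agent $i$ holds $X_i$ and has a unit $c_i>0$.
Let $0<\lambda\le\varepsilon$, and suppose that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $u_i(X_j)\le u_i(X_i)+\varepsilon c_i$ for all $i,j$;
\item each bundle has its own list of $\ell>4n\varepsilon/\lambda$ objects, and for all $t\le\ell$, every agent $i$ values the first $t$ objects of each list within $\varepsilon c_i$ of $t\lambda c_i$.
\end{enumerate}
Then we can add to each bundle $j$ the first $t_j\le4n\varepsilon/\lambda$ objects of its list, and permute the bundles, so that all bundles are settled and no agent's value decreases.
\end{lemma}

\begin{proof}
Index the bundles by their original holders, start with all $t_j=0$, and repeat the following.
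Eliminate all envy cycles.
If no bundle with $t_j=0$ is envied, stop.
Otherwise, walk backward along envy edges from such a bundle to an unenvied bundle $a$, and add to $a$ the next object of its list.
A bundle with $t_j>0$ is always settled, so all bundles are settled when we stop.

Write $y_j=t_j\lambda$.
It suffices to show that $y_a\le4(r-1)\varepsilon$ whenever $a$ is chosen, since then its list is not exhausted and the bound on $t_a$ is kept.
Suppose not.
The envy path from $a$ ends at a bundle with $y_j=0$, and two consecutive values among the $y_j$ in $[0,y_a]$ differ by more than $4\varepsilon$.
Let $S$ be the set of bundles above this gap.

Take $i\in S$.
Bundle $i$ is settled, so agent $i$ now has value at least
\[
u_i(X_i)+(y_i-\lambda-\varepsilon)c_i\ \ge\ u_i(X_i)+(y_i-2\varepsilon)c_i .
\]
She values any bundle $k\notin S$ at most $u_i(X_i)+(y_k+2\varepsilon)c_i$, which is strictly less.
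So she holds a bundle in $S$ and envies none outside $S$.
These $|S|$ agents hold all bundles in $S$, and thus no envy edge leaves $S$.
This contradicts the existence of the path from $a$.
\end{proof}

The subroutine $\Shrink(\delta)$ takes a balanced state and a number $0<\delta\le1/Q$.

\step{1} Query $u_i(A_j)$ and $c_i=u_i(R)$ for all active $i,j$.
Apply Lemma~\ref{lem:repay} to the active agents with $\varepsilon=\eta$ and $\lambda=\delta^2$, using lists of imaginary coins, each worth $\lambda c_i$ to agent $i$.
Keep the resulting permutation and discard the coins.

\step{2} Give bundle $j$ the share $w_j=t_j\lambda+w$, where $w$ is chosen so that $\sum_jw_j=1-\delta$.
Note that $w\ge(1-\delta-4n^2\eta)/n\ge1/(2n)$.

\step{3} Independently for each good of $R$, add it to bundle $j$ with probability $w_j$, and keep it in the new pool $R'$ with probability $\delta$.

\medskip
The call \emph{succeeds} if every active agent $i$ values each of these random parts of $R$ within $\delta^2c_i$ of its expectation.

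\begin{lemma}\label{lem:shrink}
$\Shrink(\delta)$ uses $O(n^2)$ queries and fails with probability at most $\sum_{i\text{ active}}1/(\delta^4s_i(R))$.
If it succeeds, the new state is balanced and clean, and every active $i$ has
\[
(1-\delta)\delta\,u_i(R)\le u_i(R')\le(1+\delta)\delta\,u_i(R).
\]
Moreover, except with probability $2n^3\delta$, the new bundles satisfy $\tp_i(A_j)\ge\tp_i(R')$ for all active $i,j$.
\end{lemma}

\begin{proof}
The variances of agent $i$'s values for the parts sum to at most $\sigma_i(R)^2$.
Chebyshev's inequality gives the failure bound.

Suppose the call succeeds.
The bounds on $u_i(R')$ are immediate.
With the coins, agent $i$ envies any active bundle by at most $\delta^2c_i$.
Replacing the coins by the sampled goods raises her value for every active bundle by $wc_i$, up to an error of $\delta^2c_i$.
Her envy is therefore at most $3\delta^2c_i\le\eta\,u_i(R')$.
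Her own value has grown by at least $(w-\delta^2)c_i\ge\eta c_i$, so the state is clean.
It is therefore also balanced.

For the last claim, scan $R$ in nonincreasing order of $u_i$, and consider the first good that goes to bundle $j$ or to $R'$.
It goes to $R'$ with probability at most $\delta/w_j\le2n\delta$.
A union bound over $i$ and $j$ finishes the proof.
\end{proof}

\subsection{Subroutine for Choosing the Shrinking Rates}

The subroutine \Descend starts from a balanced state with pool $R_0$.

\step{1} For each active $i$, query $R_0$ and $Q$ independent uniform subsets $X\subseteq R_0$.
Let $\hat\sigma_i^2$ be the average of $(2u_i(X)-u_i(R_0))^2$, and put $\hat s_i=u_i(R_0)^2/(2\hat\sigma_i^2)$.
\emph{Mark} an agent $i^*$ with the smallest $\hat s_i$, and set $x_0=\hat s_{i^*}$.

\step{2} For $t=0,1,\dots$, as long as $x_t>Q^8$, call $\Shrink(\delta_t)$ with $\delta_t=x_t^{-1/8}$, and set $x_{t+1}=\delta_tx_t=x_t^{7/8}$.

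\begin{lemma}\label{lem:descend}
Suppose that $s_i(R_0)\ge Q^9/2$ for every active $i$.
Except with probability $10n/Q$, \Descend uses $O(n^2\log\log m+nQ)$ queries and ends in a balanced and clean state whose pool $R$ satisfies
\[
\tp_i(R)\le u_i(R)/Q^2\quad\text{for all active }i,
\qquad
u_{i^*}(R)\le6Q^8\tp_{i^*}(R_0).
\]
\end{lemma}

\begin{proof}
The quantity $2u_i(X)-u_i(R_0)$ is a sum of the values $u_i(g)$ with independent random signs.
Its square has mean $\sigma_i(R_0)^2$ and variance at most $2\sigma_i(R_0)^4$.
By Chebyshev's inequality, except with probability $8n/Q$, every active $i$ has $|\hat\sigma_i^2-\sigma_i(R_0)^2|\le\sigma_i(R_0)^2/2$, and hence
\[
s_i(R_0)/3\le\hat s_i\le s_i(R_0).
\]
Condition on such estimates.
Then $Q^8<x_0\le m$, so the number $T$ of calls satisfies $1\le T=O(\log\log m)$, and $Q^7<x_T\le Q^8$.
The rates $\delta_t$ are below $1/Q$ and at least double from each call to the next, so they sum to at most $2/Q$.

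Let $R_t$ be the pool after $t$ calls, let $p_t=x_t/x_0$, and let $\mathcal S_t$ be the event that these calls succeed.
Then $p_ts_i(R_0)\ge x_t$ for all active $i$.
On $\mathcal S_t$, Lemma~\ref{lem:shrink} gives
\begin{equation}\label{eq:poolvalue}
p_tu_i(R_0)/2\ \le\ u_i(R_t)\ \le\ 2p_tu_i(R_0).
\end{equation}
Each call keeps each good with probability $\delta_t$, so by induction
\begin{equation}\label{eq:poolvar}
\E\bigl[\sigma_i(R_t)^2\,\mathbf 1_{\mathcal S_t}\bigr]\le p_t\,\sigma_i(R_0)^2 .
\end{equation}
By Lemma~\ref{lem:shrink}, \eqref{eq:poolvalue} and~\eqref{eq:poolvar}, the call with rate $\delta_t$ is the first to fail with probability at most
\[
\sum_{i\text{ active}}\frac{4}{\delta_t^4\,p_ts_i(R_0)}\ \le\ \frac{4n}{\delta_t^4x_t}\ =\ 4n\,\delta_t^4 .
\]
These probabilities sum to at most $8n/Q^4$.
If all calls succeed, the final state is balanced and clean.

By~\eqref{eq:poolvar} and Markov's inequality, except with a further probability $n/Q$, every active $i$ has $\sigma_i(R_T)^2\le Qp_T\sigma_i(R_0)^2$.
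Then $s_i(R_T)\ge x_T/(4Q)\ge Q^4$, and~\eqref{eq:spread} gives the first inequality of the lemma.
For the second, \eqref{eq:poolvalue} and~\eqref{eq:spread} give
\[
u_{i^*}(R_T)\le\frac{2x_T\,u_{i^*}(R_0)}{\hat s_{i^*}}\le\frac{6Q^8u_{i^*}(R_0)}{s_{i^*}(R_0)}\le6Q^8\tp_{i^*}(R_0).\qedhere
\]
\end{proof}

\subsection{Subroutine for Allocating Blocks}\label{sec:round}

Sampling is inaccurate for an agent when a few goods carry much of her value for the pool.
The subroutine \Round retires such agents and leaves a pool that is well spread for everyone else.
Its parameters are
\[
\tau_z=Q^{-20(z+1)}\quad(-1\le z\le n),\qquad G=Q/\tau_n,\qquad K=G^4 .
\]
We put each good of $R$ into one of $K$ \emph{blocks}, uniformly and independently.
The blocks are divided in advance into $G$ \emph{groups} of $G^3$ blocks each.
We identify a collection of blocks with its union.

Let $d_i=\max_Bu_i^-(B)$, where $B$ ranges over all blocks.
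This bounds what we lose by treating a block as a single good.
The algorithm does not know $d_i$, but the next lemma lets it pay this amount.

\begin{lemma}\label{lem:dust}
Except with probability $4n/G$, every agent $i$ values every group at least $d_i$.
\end{lemma}

\begin{proof}
Fix an agent $i$, a block $B$, and a group.
Let $\Gamma$ be that group with $B$ omitted, so $\Gamma$ has $L\ge G^3/2$ blocks.
Condition on the set $B\cup\Gamma$.
Each of its goods lies in $B$ independently with probability $1/(L+1)$.
Scan these goods in nonincreasing order of $u_i$, and let $W$ be the number seen in $B$ minus the number seen in $\Gamma$.
Then $L^W$ is a nonnegative martingale starting at $1$, so $W$ reaches $2$ with probability at most $L^{-2}\le4/G^6$.

If $W$ never reaches $2$, then for every $t\ge1$, the $(t+1)$-st good of $B$ is preceded by the $t$-th good of $\Gamma$.
Summing over $t$ gives $u_i^-(B)\le u_i(\Gamma)$.
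There are at most $nKG=nG^5$ choices of agent, block, and group.
\end{proof}

\Round starts from a safe and clean state that meets one of two conditions:
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item all agents are active and all bundles are empty; or
\item the state is balanced, and $\tp_i(R)\le u_i(R)/Q^2$ for every active $i$.
\end{enumerate}

\step{1} Form the blocks.
Query every active agent's value for every block and every active bundle.
By additivity, the remaining steps need no queries.

\step{2} Let $Z=\emptyset$, and let $P$ contain all blocks.
While some active agent $i\notin Z$ values a block of $P$ at least $\tau_{|Z|}u_i(P)$, add $i$ to $Z$ and remove her most valuable block $B_i$ from $P$.
This block is her \emph{anchor}, and it is held aside until Step~6.
At the end, let $z=|Z|$ and let $Y$ be the set of the other active agents.

\step{3} Call a group \emph{light} if it contains no anchor and every active $i$ values it at most $4n\,u_i(P)/G$.
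Each agent disqualifies at most $G/(4n)$ of the groups without anchors, so at least $G/2$ groups are light.
Reserve $z(z+1)/2$ light groups, and let $D$ be their union.
If $Y=\emptyset$, set $R'=\emptyset$.
Otherwise, put each block of $P\setminus D$ into the new pool $R'$ independently with probability $\delta=Q^{-9}\tau_{z-1}$.

\step{4} Add the blocks of $P^*=P\setminus(D\cup R')$ to the active bundles so that all of them are settled for all active agents, and no agent's value decreases.
The proof below shows how.

\step{5} If $Z\neq\emptyset$, take back from each agent in $Y$ the last block added to her bundle in Step~4, if there is one.
Allocate these blocks by the envy-graph procedure run on $Z$ alone, and then eliminate all envy cycles within $Z$.
Let $C_i$ be the bundle now held by active agent $i$.

\step{6} Order $Z$ as $i_1,\dots,i_z$ so that $i_a$ envies $i_b$ only if $b<a$.
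For $a=z,\dots,1$, agent $i_a$ takes her $a$ most valuable remaining reserved groups as her \emph{bonus} $D_{i_a}$.
Each $i\in Z$ retires with $A_i=C_i\cup B_i\cup D_i$.
Each $i\in Y$ stays active with $A_i=C_i$, and the pool becomes $R'$.

\begin{lemma}\label{lem:round}
\Round uses at most $nK+n^2$ queries.
Except with probability $3n/Q$, the new state is safe and balanced, and every agent $i$ who is still active has
\[
\tp_i(R')\le Q^{-10}u_i(R'),\qquad u_i(R')\le Q^{-8}u_i(R).
\]
If no agent is still active, then $R'=\emptyset$.
\end{lemma}

\begin{proof}
The query bound and the last sentence are immediate.
Assume the event of Lemma~\ref{lem:dust}.
Light groups exist, so every active $i$ satisfies
\begin{equation}\label{eq:reserve}
d_i+u_i(D)\le(n^2+1)\cdot4n\,u_i(P)/G\le\tau_nu_i(P).
\end{equation}

\paragraph{The new pool.}
By Markov's inequality, except with probability $n/Q$, every active $i$ has
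\begin{equation}\label{eq:markov}
u_i(R')\le Q^{-8}\tau_{z-1}u_i(P)\le Q^{-8}u_i(R).
\end{equation}
An agent $i\in Z$ values her anchor at least as much as any block of $P$.
She also values it at least $\tau_{z-1}u_i(P)$, since both the threshold and $P$ only decreased after she chose it.
Hence \eqref{eq:reserve} and~\eqref{eq:markov} give
\begin{equation}\label{eq:anchor}
u_i(R')+u_i(D)+d_i\le u_i(B_i)\qquad(i\in Z).
\end{equation}

An agent $i\in Y$ values every block of $P$ strictly less than $b_i:=\tau_zu_i(P)$; in particular, $u_i(P)>0$.
So $u_i(R')$ has mean at least $\delta u_i(P)/2$ and variance at most $\delta\tau_zu_i(P)^2$, where $\tau_z=Q^{-11}\delta$.
By Chebyshev's inequality, except with probability $16n/Q^{11}$, every $i\in Y$ has $u_i(R')\ge\delta u_i(P)/4$.
Thus
\begin{equation}\label{eq:flat}
\tp_i(R')\le b_i\le Q^{-10}u_i(R')\qquad(i\in Y).
\end{equation}
The three exceptional events have total probability at most $3n/Q$.
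The rest of the argument is deterministic.

\paragraph{Carrying out Step 4.}
Under condition (I), all bundles are settled at the start, and we run the envy-graph procedure.

Under condition (II), every block is worth at most $\tp_i(R)+d_i\le2Q^{-2}u_i(R)$ to an active agent $i$.
There are at most $n$ anchors, so \eqref{eq:reserve} and~\eqref{eq:markov} give $c_i:=u_i(P^*)\ge u_i(R)/2$.
Each block is therefore worth at most $4Q^{-2}c_i$.
Let $P^*$ have $K^*$ blocks and put $\lambda=1/K^*$, so that $\lambda\le4Q^{-2}$.

For $B\in P^*$, consider the vector with one coordinate $u_i(B)/c_i-\lambda$ for each active $i$.
These vectors sum to zero and have maximum norm at most $4Q^{-2}$.
Order the blocks by Lemma~\ref{lem:steinitz}.
Any $t$ consecutive blocks then have value within $8nQ^{-2}c_i$ of $t\lambda c_i$ for agent $i$.

Give the active bundles disjoint runs of $\ell=\lfloor K^*/n\rfloor$ consecutive blocks as their lists, and put $\varepsilon=2\eta$.
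Since the state is balanced, hypothesis (i) of Lemma~\ref{lem:repay} holds.
Hypothesis (ii) holds because $8nQ^{-2}\le\varepsilon$ and $\ell\lambda\ge1/(2n)>4n\varepsilon$.
The lemma makes all active bundles settled, and the envy-graph procedure adds the remaining blocks of $P^*$.

\paragraph{The retiring agents are safe.}
Let $i\in Z$.
Her value never decreased, and the state was clean, so she satisfies EF1 toward all earlier retirees.

For $j\in Y$, the bundle $C_j$ is a settled bundle with its last block, if any, removed.
So $u_i(C_j)\le u_i(C_i)$, and~\eqref{eq:anchor} gives $u_i(A_j\cup R')\le u_i(A_i)$.

For $j\in Z\setminus\{i\}$, removing the best good of $j$'s anchor gives
\[
u_i^-(A_j)\le u_i(C_j)+u_i(D_j)+d_i .
\]
If $u_i(C_j)\le u_i(C_i)$, then by~\eqref{eq:anchor} the right side is at most $u_i(C_i)+u_i(B_i)\le u_i(A_i)$.
Otherwise $i$ envies $j$ after Step~5, so she chooses her bonus before $j$ and takes more groups than $j$.
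She values each of her groups at least as much as each of $j$'s, and at least $d_i$.
Hence $u_i(D_j)+d_i\le u_i(D_i)$.
Also, $C_j$ is settled for $Z$, and no block of $P$ is worth more to $i$ than her anchor, so $u_i(C_j)\le u_i(C_i)+u_i(B_i)$.
Adding the two inequalities gives $u_i^-(A_j)\le u_i(A_i)$.

\paragraph{The remaining agents are balanced.}
Let $i\in Y$.
After Step~4 she envies any bundle of $Y\cup Z$ by at most $b_i$.
In Step~5 she loses at most $b_i$, and each bundle gains at most $(n-1)b_i$ in her view.
So $u_i(C_j)\le u_i(A_i)+(n+1)b_i$ for all $j\in Y\cup Z$.
For $j\in Z$, inequality~\eqref{eq:reserve} then gives $u_i^-(A_j)\le u_i(A_i)+(n+2)b_i$.
For an earlier retiree $j$, cleanness of the starting state gives $u_i^-(A_j)\le u_i(A_i)+b_i$.
By~\eqref{eq:flat}, we have $0<(n+2)b_i\le\eta\,u_i(R')$, so the new state is balanced.
\end{proof}

\section{Query Complexity of EF1}\label{sec:ef1}

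\paragraph{Overview of Algorithm~\ref{alg:main}.}
The algorithm works in \emph{epochs}, one for each iteration of its loop.
An epoch first calls \Round, which makes the pool well spread for all agents who stay active.
One call to \Shrink then places in every active bundle, for each active agent, a good that she values at least as much as any good left in the pool.
The epoch ends with \Descend, which marks an agent.
In the next epoch the whole pool becomes worth less to her than those goods, so she can retire.

\begin{algorithm}[h]
\caption{Computing an EF1 allocation with value queries}\label{alg:main}
Set $R\leftarrow M$ and $A_i\leftarrow\emptyset$ for all $i$, and make all agents active and unmarked\;
\While{true}{
  Run \Round\;
  \lIf{no agent is active}{\Return $(A_1,\dots,A_n)$}\label{line:ret1}
  Run $\Shrink(1/Q)$\;\label{line:seed}
  \If{the agent $i^*$ marked in the previous epoch is still active}{
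    \lIf{no other agent is active}{add $R$ to $A_{i^*}$ and \Return $(A_1,\dots,A_n)$}\label{line:ret2}
    Retire $i^*$\;\label{line:retire}
  }
  Run \Descend\;
}
\end{algorithm}

If a step cannot be carried out, or if \Descend computes $x_0>m$, the algorithm stops and returns an arbitrary allocation.
This happens only in one of the exceptional events of the preceding lemmas.

\begin{theorem}\label{thm:main}
For $n$ agents with nonnegative additive valuations and any $\beta\in(0,1)$, Algorithm~\ref{alg:main} outputs an EF1 allocation with probability at least $1-\beta$.
It always uses at most $O(n^3\log\log m)+(n/\beta)^{O(n)}$ value queries.
\end{theorem}

\begin{proof}
Every epoch after the first either returns or retires the agent marked in the previous epoch.
So there are at most $n+1$ epochs.
We show by induction that, unless an exceptional event occurs, every epoch starts in a safe and clean state that meets condition (I) or (II), and that any returned allocation is EF1.
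The first epoch meets condition (I).

By Lemma~\ref{lem:round}, the state after \Round is safe and balanced.
If Line~\ref{line:ret1} returns, then the pool is empty and safety is exactly EF1.
Otherwise every active agent has $\tp_i(R)\le Q^{-10}u_i(R)$, and so $s_i(R)\ge Q^{10}$ by~\eqref{eq:spread}.

Let $R_0$ be the pool after Line~\ref{line:seed}.
By Lemma~\ref{lem:shrink}, except with probability $n/Q^6+2n^3/Q$, this line produces a balanced and clean state in which
\begin{equation}\label{eq:witness}
\tp_i(A_j)\ge\tp_i(R_0)\qquad\text{for all active }i,j,
\end{equation}
and it multiplies each active agent's value for the pool by a factor between $1/(2Q)$ and $2/Q$.
In particular, $s_i(R_0)\ge u_i(R_0)/\tp_i(R_0)\ge Q^9/2$.

Suppose that the agent $i^*$ marked in the previous epoch is still active.
If Line~\ref{line:ret2} returns, the allocation is EF1, because the state is safe and clean.
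Otherwise we must check that she is safe when she retires.
Cleanness covers the retired bundles.
For the active bundles, let $R_0^{\mathrm{old}}$ be the pool after Line~\ref{line:seed} in the previous epoch, and put $\theta=\tp_{i^*}(R_0^{\mathrm{old}})$.
Every active bundle contains a bundle that was active at that time, so by~\eqref{eq:witness} it contains a good worth at least $\theta$ to her.
Lemmas~\ref{lem:descend}, \ref{lem:round} and~\ref{lem:shrink}, applied in this order, give
\[
u_{i^*}(R_0)\le6Q^8\theta\cdot Q^{-8}\cdot(2/Q)\le\theta/2 .
\]
As the state is balanced, every active $j$ satisfies
\[
u_{i^*}^-(A_j\cup R_0)\le u_{i^*}(A_j)+u_{i^*}(R_0)-\theta\le u_{i^*}(A_{i^*})+(1+\eta)u_{i^*}(R_0)-\theta\le u_{i^*}(A_{i^*}).
\]
So the state is safe after Line~\ref{line:retire}.
It is still balanced, because $u_i^-(A_{i^*})\le u_i(A_{i^*})$ for every $i$.

The hypotheses of Lemma~\ref{lem:descend} now hold.
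Hence \Descend ends in a safe and clean state that meets condition (II), which completes the induction.

\paragraph{Error probability and query complexity.}
Given that no exceptional event occurred earlier, an epoch has one with probability at most
\[
3n/Q+n/Q^6+2n^3/Q+10n/Q\le16n^3/Q .
\]
The total over all epochs is at most $32n^4/Q\le\beta$.
An epoch uses $O(n^2\log\log m+nQ+nK)$ queries, where $K=Q^{80n+84}=(n/\beta)^{O(n)}$.
Multiplying by $n+1$ gives the stated bound.
\end{proof}

\section{Conclusion and Future Work}

For every constant $n\ge2$, Theorems~\ref{thm:loglog} and~\ref{thm:main} show that the bounded-error value-based query complexity of EF1 and of PROP1 is $\Theta(\log\log m)$ under additive valuations.
The comparison-based complexity is $\Theta(\log m)$, so the convenience of comparisons has an exponential cost.

We have not obtained a polynomial dependence on $n$.
The term $(n/\beta)^{O(n)}$ comes from the thresholds $\tau_z$, which separate the agents who retire from those who continue, and we do not know whether $\mathrm{poly}(n)\log\log m$ queries suffice.
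It would also be interesting to obtain doubly logarithmic bounds for chores, and for EF1 combined with a maximin share guarantee.

\end{document}
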